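\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Alg}{Alg}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Az}{\mathcal{A}}

\begin{document}

\title[Integral Hodge classes]{Integral Hodge classes:\\ the case of glued abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ and $B$ be complementary abelian surfaces in a complex abelian fourfold, with cohomology classes congruent modulo $p$. It has been asked whether $([B]-[A])/p$ is the class of an algebraic cycle. We prove that it is, provided that one of the two surfaces, or one of the two quotient surfaces, has a polarization of degree prime to $p$. The cycle comes from the period-index theorem for surfaces. We then prove the integral Hodge conjecture in degree four for any number of very general principally polarized abelian surfaces, glued along their $n$-torsion by arbitrary isomorphisms, when $n$ is odd. For even $n$ we prove it up to a factor $2$, and give a condition under which this factor can be removed.
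\end{abstract}

\maketitle


\section{Introduction}

Let $X$ be a smooth projective complex variety, and let $\Hdg^4(X)$ be the group of integral Hodge classes of degree $4$ on $X$. Taking the class of a cycle defines a homomorphism
\[
\begin{CD}
\CH^2(X) @>>> \Hdg^4(X)
\end{CD}
\]
whose cokernel is denoted by $Z^4(X)$. The integral Hodge conjecture in degree $4$ for $X$ is the assertion that $Z^4(X)=0$.

Congruences between subvarieties provide natural tests for this assertion. Let $Q$ be an abelian fourfold, and let $A,B\subset Q$ be abelian surfaces with $A+B=Q$. If $[A]$ and $[B]$ are congruent modulo $n$ in $H^4(Q,\Z)$, then $([B]-[A])/n$ is an integral Hodge class. Section 5 of the problem list \cite{js} asks, for independently very general $A$ and $B$, whether $Z^4(Q)=0$, and in particular whether this class is algebraic when $n$ is a prime. Our first result concerns the second question, and needs no generality assumption.

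\begin{thm}
\label{main}
Suppose that $[A]\equiv[B]$ modulo $n$. Suppose also that, for each prime $p$ dividing $n$, at least one of the surfaces $A$, $B$, $Q/A$, $Q/B$ has a polarization of degree prime to $p$. Then $([B]-[A])/n$ is the class of an element of $\CH^2(Q)$.
\end{thm}

The congruence forces $A[n]=B[n]$, so the basic examples are obtained by gluing along the $n$-torsion. This can be done with any number of surfaces. Let $A_1,\dots,A_k$ be abelian surfaces, put $G=(\Z/n)^4$, and choose arbitrary group isomorphisms $\iota_i:G\to A_i[n]$. We set
\begin{equation}
\label{glue}
X=(A_1\times\dots\times A_k)\big/\{(\iota_1(g),\dots,\iota_k(g)) : g\in G\}.
\end{equation}
The Weil pairing of a polarization on $A_i$ gives, through $\iota_i$, an alternating form $e_i:G\times G\to\Z/n$. No compatibility between the forms $e_i$ is required. For these varieties we can treat all Hodge classes of degree $4$.

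\begin{thm}
\label{ihc}
Suppose that the $A_i$ are independently very general polarized abelian surfaces of types $(1,d_i)$, with every $d_i$ prime to $n$. If $k=2$, it is enough to suppose that $\gcd(n,d_1,d_2)=1$. Then $Z^4(X)$ is generated by the classes $D^2/2$ with $D\in\NS(X)$, and is therefore killed by $2$. Moreover $Z^4(X)=0$ in each of the following cases:
\begin{enumerate}
\item $n$ is odd;
\item $n$ is even, with $2$-part $q$, and there is no relation $\sum r_ie_i\equiv0\pmod q$ in which some $r_i$ is odd.
\end{enumerate}
\end{thm}

For two principally polarized surfaces, condition (2) says that the gluing $A_1[q]\simeq A_2[q]$ is not a symplectic similitude. In general the classes in question are far from being combinations of products of divisors and of abelian subvarieties. If the $e_i$ are linearly independent modulo every prime factor of $n$, such combinations form a subgroup of index $n^{k(k+1)/2-1}$ in $\Hdg^4(X)$ (Proposition \ref{index}).

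The rational Hodge conjecture is classical for the varieties of Theorem \ref{ihc}, and Markman \cite{ma} has completed its proof for all abelian fourfolds. With integral coefficients, Grabowski \cite{gra} settled the case of abelian threefolds. Beckmann and de Gaay Fortman \cite{bg} then treated one-cycles on products of Jacobians. These integral results concern curves, and do not reach the middle cohomology of a fourfold.

In the other direction, Engel, de Gaay Fortman and Schreieder \cite{egs} showed that $\Theta^2/2$ is not algebraic on a very general principally polarized abelian variety of dimension at least $4$. Thus the algebraicity of the classes $D^2/2$ in Theorem \ref{ihc} cannot be taken for granted.

We do not answer the questions of \cite{js} in every case. We have not been able to remove the hypothesis on polarizations from Theorem \ref{main}, although Theorem \ref{general} weakens it (see also Remark \ref{left}). As for Theorem \ref{ihc}, it covers the isogenies (\ref{glue}) and not arbitrary ones, and it leaves a factor $2$ when neither (1) nor (2) holds.

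Our first task is to construct cycles. Let $f:X\to S$ be a morphism to a surface, and let $\beta\in H^2(S,\Z)$ be a class, usually transcendental, whose pull-back is congruent modulo $n$ to a divisor class $D$. By de Jong's theorem \cite{dj}, the Brauer class of $\beta$ is represented by an Azumaya algebra of degree $n$. On $X$ this algebra becomes the endomorphism algebra of a vector bundle, and the second Chern class of that bundle allows us to divide $D^2-f^*\beta^2$ by $n$. This is carried out in Section 2.

Two earlier ideas are close to this construction. Kresch \cite{kr} used the second Chern class of an Azumaya algebra to produce Hodge classes, and the relation between the period-index problem and the integral Hodge conjecture was developed by Hotchkiss \cite{ho} and by de Jong and Perry \cite{djp}. Also, O'Neil \cite{on} and Clark \cite{cl} bound the index of a torsor under an abelian variety by splitting the Brauer class attached to a polarization.

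Section 3 describes the cohomology of the varieties (\ref{glue}) and proves Theorem \ref{main}. Section 4 determines their Hodge lattices and proves Theorem \ref{ihc}. It ends with an example and an application to torsors.


\section{Cycles from Azumaya algebras}

All varieties are smooth, projective and connected over $\C$. We write $\Alg(X)$ for the image of $\CH^2(X)$ in $H^4(X,\QQ)$, and call its elements \emph{algebraic}. Cycles always have integer coefficients. A subscript $(p)$ denotes the tensor product with the local ring $\Z_{(p)}$.

The integral cohomology of an abelian variety is an exterior algebra on a free module. Hence it has no torsion, and $\gamma^2/2$ is integral for every integral class $\gamma$ of degree $2$.

\subsection{The class of an Azumaya algebra}
An Azumaya algebra $\Az$ of degree $n$ on a variety $Y$ is the same as a $\mathrm{PGL}_n$-torsor. The central extension $\mathrm{SL}_n\to\mathrm{PGL}_n$ attaches to it a class
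\[
o(\Az)\in H^2(Y,\mu_n)\simeq H^2(Y,\Z/n),
\]
which depends only on the underlying topological bundle of algebras. We normalize the isomorphism so that $o(\End F)$ is the reduction of $c_1(F)$, for every vector bundle $F$ of rank $n$. In the Kummer sequence
\begin{equation}
\label{kummer}
\begin{CD}
\NS(Y) @>>> H^2(Y,\Z/n) @>>> \Br(Y)[n] @>>> 0
\end{CD}
\end{equation}
the class $o(\Az)$ maps to the Brauer class of $\Az$. The latter vanishes exactly when $\Az\simeq\End E$ for an algebraic vector bundle $E$. Similarly, $\Az$ is topologically of the form $\End F$ exactly when the Bockstein of $o(\Az)$ in $H^3(Y,\Z)$ vanishes, that is, when $o(\Az)$ lifts to $H^2(Y,\Z)$.

\begin{thm}[de Jong \cite{dj}]
\label{dejong}
In the Brauer group of the function field of a complex surface, the index of every element is equal to its order.
\end{thm}

\begin{lem}
\label{azumaya}
Let $S$ be a surface, let $\beta\in H^2(S,\Z)$ and let $n\geq1$. There are an Azumaya algebra $\Az$ of degree $n$ on $S$ and a class $\lambda\in\NS(S)$ such that $o(\Az)\equiv\beta+\lambda$ modulo $n$.
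\end{lem}

\begin{proof}
Let $\alpha\in\Br(S)[n]$ be the image of $\beta$. By Theorem \ref{dejong}, its restriction to the generic point is represented by a central simple algebra of degree $n$. Equivalently, there is an $\alpha$-twisted vector space of rank $n$ over the generic point. Extend it to a coherent $\alpha$-twisted sheaf on $S$ and take the double dual. The result is locally free, being reflexive on a regular surface (this is the argument of \cite{gro}, \S2). Its endomorphism algebra $\Az$ has degree $n$ and Brauer class $\alpha$. The existence of $\lambda$ follows from (\ref{kummer}).
\end{proof}

\subsection{A divisibility theorem}
Let $f:X\to S$ be a morphism from a variety to a surface, and put $v=f^*[\mathrm{pt}]$. Every class in $f^*H^4(S,\Z)$ is an integer multiple of $v$, and so is algebraic.

\begin{dfn}
Let $D\in\NS(X)$ and $\beta\in H^2(S,\Z)$ satisfy $D=f^*\beta+n\gamma$ with $\gamma\in H^2(X,\Z)$. We define
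\begin{equation}
\label{defw}
w(D,\beta)=\frac{D^2-f^*\beta^2}{2n}=\gamma\cdot f^*\beta+n\,\frac{\gamma^2}{2}\ \in H^4(X,\QQ).
\end{equation}
\end{dfn}

The second expression shows that $w(D,\beta)$ is integral when $X$ is an abelian variety.

\begin{lem}
\label{curve}
For every $\lambda\in\NS(S)$, the class $\gamma\cdot f^*\lambda$ is algebraic.
\end{lem}

\begin{proof}
By linearity we may assume that $\lambda$ is the class of a very ample line bundle. Let $C$ be a general curve in its linear system. By Bertini's theorem, $C$ and the divisor $Y=f^{-1}(C)$ are smooth. Let $j:Y\to X$ be the inclusion. We have
\[
n\,j^*\gamma=j^*D-(f|_Y)^*(\beta|_C).
\]
As $C$ is a curve, $\beta|_C$ has type $(1,1)$. So $j^*\gamma$ is an integral class of type $(1,1)$, and it is a divisor class by the Lefschetz theorem, applied to each component of $Y$. Hence $j_*j^*\gamma=\gamma\cdot f^*\lambda$ is algebraic.
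\end{proof}

\begin{thm}
\label{div}
The class $2\,w(D,\beta)$ is algebraic. If $n$ is even, then $w(D,\beta)$ is algebraic.
\end{thm}

\begin{proof}
Take $\Az$ and $\lambda$ as in Lemma \ref{azumaya}. By (\ref{defw}),
\[
w(D+f^*\lambda,\beta+\lambda)=w(D,\beta)+\gamma\cdot f^*\lambda .
\]
Lemma \ref{curve} thus allows us to replace $(D,\beta)$ by $(D+f^*\lambda,\beta+\lambda)$, and to assume that $o(\Az)\equiv\beta$ modulo $n$.

Since $o(\Az)$ lifts to an integral class, there is a \emph{topological} vector bundle $F$ of rank $n$ on $S$ with $\Az\simeq\End F$. We have $c_1(F)\equiv\beta$ modulo $n$. After twisting by a topological line bundle, we may assume that $c_1(F)=\beta$.

On $X$, the class $o(f^*\Az)$ is the reduction of $D$. By (\ref{kummer}), there is an \emph{algebraic} vector bundle $E$ of rank $n$ with $f^*\Az\simeq\End E$. We have $c_1(E)-D=n\delta$ for some $\delta\in H^2(X,\Z)$. This class $\delta$ has type $(1,1)$, so it comes from an algebraic line bundle. After twisting by the inverse of that line bundle, we may assume that $c_1(E)=D$.

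A vector bundle $V$ of rank $n$ satisfies $c_2(\End V)=2n\,c_2(V)-(n-1)c_1(V)^2$. Computing $c_2(f^*\Az)$ from $E$ and from $f^*F$, we find
\[
2n\,c_2(E)-(n-1)D^2=2n\,f^*c_2(F)-(n-1)f^*\beta^2 .
\]
In other words,
\[
(n-1)\,w(D,\beta)=c_2(E)-f^*c_2(F).
\]
The right-hand side is algebraic, because $f^*c_2(F)$ is an integer multiple of $v$. The class $2n\,w(D,\beta)=D^2-f^*\beta^2$ is algebraic too. Finally, $\gcd(n-1,2n)$ equals $2$ for odd $n$ and $1$ for even $n$.
\end{proof}

We record the form in which Section 4 uses this result.

\begin{cor}
\label{local}
Let $m\geq1$ be a power of a prime $p$. Let $D,D'\in\NS(X)$ both lie in $f^*H^2(S,\Z)+mH^2(X,\Z)$. Then $DD'/m$ belongs to $\Alg(X)_{(p)}+\QQ v$. So does $D^2/2m$, except possibly when $p=2$ and $m=1$.
\end{cor}

\begin{proof}
This is clear for $m=1$. If $m>1$, then either $m$ is even or $2$ is invertible in $\Z_{(p)}$. So Theorem \ref{div} with $n=m$ gives the second assertion. Applying it to $D$, $D'$ and $D+D'$ gives the first.
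\end{proof}


\section{Glued surfaces and their cohomology}

In this section $X$ is the variety (\ref{glue}), for arbitrary abelian surfaces $A_i$. The map $(x_1,\dots,x_k)\mapsto nx_i$ induces a homomorphism $f_i:X\to A_i$. We put $v_i=f_i^*[\mathrm{pt}]$.

\subsection{Description of the lattice}
\label{lattice}
Let $\Lambda_i=H_1(A_i,\Z)$, and identify $\Lambda_i/n\Lambda_i=A_i[n]$ with $G$ by means of $\iota_i$. The isogeny $(f_1,\dots,f_k)$ identifies $H_1(X,\Z)$ with the group of tuples $(\lambda_i)\in\bigoplus\Lambda_i$ whose entries all have the same image in $G$. This group surjects onto each $\Lambda_i$. Hence $f_i^*$ is split injective on integral cohomology, and $v_i$ is a primitive (that is, indivisible) class.

Fix a prime $p$ dividing $n$, and let $q$ be the $p$-part of $n$. For each $i$, choose a basis of $\Lambda_i\otimes\Z_p$ lifting the standard basis of $G/qG$. This identifies every $\Lambda_i\otimes\Z_p$ with $M=\Z_p^4$, and every $H^*(A_i,\Z_p)$ with $\bigwedge W$, where $W$ is the dual of $M$. Now $H_1(X,\Z_p)$ consists of the tuples in $M^k$ whose entries are congruent modulo $q$. We obtain a surjection
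\[
\rho:M^{k+1}\longrightarrow H_1(X,\Z_p),\qquad
(\mu_0,\mu_1,\dots,\mu_k)\longmapsto(\mu_0+q\mu_i)_{1\leq i\leq k}.
\]
It induces a split injective ring homomorphism
\[
\rho^*:H^*(X,\Z_p)\longrightarrow\textstyle\bigwedge(W_0\oplus W_1\oplus\dots\oplus W_k),
\]
where the $W_i$ are copies of $W$. Integrality and congruences at $p$ can therefore be tested after applying $\rho^*$. We write $\xi^{(i)}$ for the copy in $\bigwedge W_i$ of an element $\xi\in\bigwedge W$. By construction,
\begin{equation}
\label{pull}
\rho^*f_i^*x=x^{(0)}+q\,x^{(i)}\qquad(x\in W).
\end{equation}

\begin{lem}
\label{cong}
For all $i,j$ and every $\alpha\in H^r(A_i,\Z)$, there is a class $\beta\in H^r(A_j,\Z)$ with $f_i^*\alpha\equiv f_j^*\beta$ modulo $n$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem we may work modulo $q$. For $\xi\in\bigwedge^rW$, formula (\ref{pull}) gives $\rho^*f_i^*\xi\equiv\xi^{(0)}\equiv\rho^*f_j^*\xi$ modulo $q$.
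\end{proof}

\subsection{The case of two surfaces}
When $k=2$, both $A_1$ and $A_2$ embed in $X$. The fibre $f_1^{-1}(0)$ is the image of $A_1[n]\times A_2$, which is $A_2$. Thus $v_1=[A_2]$, and likewise $v_2=[A_1]$.

\begin{prop}
\label{two}
Let $k=2$, and let $n=q>1$ be a power of $p$. Suppose that there is a class $D\in f_1^*\NS(A_1)+f_2^*\NS(A_2)$ such that $D^2/2$ is not divisible by $p$. Then every integral class of the form $(rv_1+sv_2)/q$, with $r,s\in\Z$, is algebraic.

The hypothesis holds if $A_1$ or $A_2$ has a polarization of degree prime to $p$.
\end{prop}

\begin{proof}
By Lemma \ref{cong}, there are $\alpha\in H^2(A_1,\Z)$ and $\beta\in H^2(A_2,\Z)$ with
\[
D\equiv f_1^*\alpha\equiv f_2^*\beta\pmod q.
\]
Let $a$ and $b$ be the integers $\alpha^2/2$ and $\beta^2/2$. Form $w(D,\alpha)$ with respect to $f_1$, and $w(D,\beta)$ with respect to $f_2$. Both classes are integral. Since $D^2/2=av_1+q\,w(D,\alpha)$, the integer $a$ is prime to $p$.

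Put $\varepsilon=1$ if $p=2$ and $\varepsilon=2$ otherwise. Consider the integral class
\[
y=w(D,\beta)-w(D,\alpha)=\frac{av_1-bv_2}{q}.
\]
By Theorem \ref{div}, $\varepsilon y$ is algebraic. Now let $z=(rv_1+sv_2)/q$ be integral. The class $az-ry$ is integral and is a rational multiple of the primitive class $v_2$, so it lies in $\Z v_2$. It follows that $\varepsilon az$ is algebraic. Since $qz$ is algebraic and $\varepsilon a$ is prime to $q$, the class $z$ is algebraic.

For the last assertion, a polarization $\theta$ of degree $d^2$ on $A_i$ satisfies $(f_i^*\theta)^2/2=dv_i$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We now return to an arbitrary abelian fourfold $Q=A+B$. The group $K=A\cap B$ is finite. We prove a slightly stronger statement.

\begin{thm}
\label{general}
Let $q>1$ be a power of $p$, and suppose that $[A]\equiv[B]$ modulo $q$. Then $A[q]=B[q]$. Suppose moreover that, for some subgroup $N$ of $qK$, one of $A/N$ and $B/N$ has a polarization of degree prime to $p$. Then $([B]-[A])/q$ is algebraic.
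\end{thm}

\begin{proof}
The lattice $H_1(A,\Z)$ is a direct summand of $H_1(Q,\Z)$. The homology class of $A$ in $\bigwedge^4H_1(Q,\Z)$ is the exterior product of a basis of this summand. In particular $[A]$ is primitive, and
\[
H_1(A,\Z/q)=\{x\in H_1(Q,\Z/q) : x\wedge[A]=0\}.
\]
The same holds for $B$. The congruence therefore gives $H_1(A,\Z/q)=H_1(B,\Z/q)$, which means that $A[q]=B[q]$. This group is thus contained in $K$.

Let $\pi:Q\to\bar Q=Q/N$ be the quotient map, and let $\bar A=A/N$ and $\bar B=B/N$ be the images of $A$ and $B$. If $x\in A$ satisfies $qx\in N$, then $qx=qx'$ for some $x'\in K$, so $x\in K+A[q]=K$. Hence $\bar A[q]\subset\bar B[q]$, and these two groups are equal since they have the same order.

The variety
\[
X=(\bar A\times\bar B)\big/\{(x,-x) : x\in\bar A[q]\}
\]
is of the form (\ref{glue}), and addition defines an isogeny $h:X\to\bar Q$. The homomorphism
\[
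\pi^*h_*:H^4(X,\Z)\longrightarrow H^4(Q,\Z)
\]
preserves algebraic classes. It sends $[\bar A]$ to $[A]$, because $h$ restricts to the identity of $\bar A$, the map $\pi$ is \'etale, and $\pi^{-1}(\bar A)=A+N=A$. Similarly it sends $[\bar B]$ to $[B]$.

By Lemma \ref{cong}, there is an integer $u$ such that $([\bar B]-u[\bar A])/q$ is integral on $X$. This class is algebraic by Proposition \ref{two}. Hence $([B]-u[A])/q$ is algebraic on $Q$. It differs from $([B]-[A])/q$ by $(u-1)[A]/q$. This difference is integral, so it lies in $\Z[A]$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $z=([B]-[A])/n$; we may assume $n>1$. Let $p$ divide $n$, and let $q$ be the $p$-part of $n$. As $K$ contains $A[q]$, multiplication by $q$ induces an isomorphism $A/K\simeq A/qK$. So $A/qK\simeq Q/B$, and in the same way $B/qK\simeq Q/A$. Theorem \ref{general}, with $N=0$ or $N=qK$, shows that $(n/q)z$ is algebraic. The integers $n/q$ have no common factor as $p$ varies, so $z$ is algebraic.
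\end{proof}

\begin{rmq}
\label{left}
Take $k=2$ and $n=p$ in (\ref{glue}), and let each $\NS(A_i)$ be generated by a polarization, with form $e_i$. The hypothesis of Proposition \ref{two} says that some linear combination of $e_1$ and $e_2$ is nondegenerate. It fails precisely when both forms have rank $2$ and their kernels have nonzero intersection. We do not know whether the conclusion always holds in that case.
\end{rmq}


\section{The integral Hodge conjecture in degree four}

We keep the variety $X$ of (\ref{glue}), and equip each $A_i$ with a polarization $\theta_i$ of type $(1,d_i)$. Put $h_i=f_i^*\theta_i$, so that $h_i^2=2d_iv_i$. Let
\[
P=H^4(X,\Z)\cap\sum_{i,j}\QQ\,h_ih_j,
\qquad
P_0=\bigoplus_i\Z v_i\oplus\bigoplus_{i<j}\Z h_ih_j .
\]
The subgroup $P_0$ of $P$ consists of algebraic classes.

If the $A_i$ are independently very general, the Hodge group of $X$ is the product of the $k$ symplectic groups. The rational Hodge classes are then the polynomials in the $h_i$, and $P=\Hdg^4(X)$. This is the only use of generality in the proof of Theorem \ref{ihc}: what we prove about $P$ holds for all polarized surfaces of the given types.

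\subsection{Integrality conditions}
If $p$ does not divide $n$, the isogeny $(f_1,\dots,f_k)$ has degree prime to $p$. The given generators of $P_0$ come from primitive classes in distinct K\"unneth components of $\prod A_i$. Therefore
\begin{equation}
\label{away}
P_{(p)}=(P_0)_{(p)}\qquad\text{for } p\nmid n .
\end{equation}

From now on $p$ divides $n$, and we use the notation of \S\ref{lattice}. Let $\omega_i\in\bigwedge^2W$ correspond to $\theta_i$. Modulo $q$, it is the form $e_i$. By (\ref{pull}),
\begin{equation}
\label{expand}
\rho^*h_i=\omega_i^{(0)}+q\,\sigma_i+q^2\omega_i^{(i)},
\end{equation}
where $\sigma_i\in W_0\otimes W_i$ has the same matrix as the alternating form $\omega_i$. If $p\nmid d_i$, this matrix is invertible over $\Z_p$. Fixing a basis $x_1,\dots,x_4$ of $W_0$, we can then write
\begin{equation}
\label{sigma}
\sigma_i=\sum_{a=1}^4x_a\wedge y_{i,a}
\end{equation}
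for some basis $y_{i,1},\dots,y_{i,4}$ of $W_i$. We introduce the lattice of relations
\[
R=\Big\{r\in\Z^k : \sum_ir_ie_i\equiv0\pmod q\Big\}\supset q\Z^k .
\]

\begin{lem}
\label{matrix}
Suppose that $p$ divides no $d_i$. Write $z\in P$ in the form
\[
z=\frac{1}{2q^2}\sum_{i,j}C_{ij}\,h_ih_j,
\]
with $C$ a symmetric rational matrix. Then every column of $C$ lies in $R_{(p)}$.
\end{lem}

\begin{proof}
Put $\xi_i=\sum_jC_{ij}\omega_j$. The algebra $\bigwedge(W_0\oplus\dots\oplus W_k)$ is graded by the degree in each summand, and every homogeneous component of $\rho^*z$ is integral. We read off three kinds of components from (\ref{expand}).

For $i\neq j$, the component in $\bigwedge^2W_0\otimes W_i\otimes W_j$ is $C_{ij}\,\sigma_i\sigma_j$. By (\ref{sigma}), the monomial $x_1x_2\,y_{i,1}y_{j,2}$ occurs in $\sigma_i\sigma_j$ with coefficient $\pm1$. So $C_{ij}\in\Z_{(p)}$.

The component in $\bigwedge^3W_0\otimes W_i$ is $q^{-1}\xi_i^{(0)}\sigma_i$. By (\ref{sigma}), it follows that $\xi_i^{(0)}\wedge x_a\in q\bigwedge^3W_0$ for every $a$. Each coefficient of $\xi_i$ occurs, up to sign, in one of these four products. Hence
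\begin{equation}
\label{column}
\xi_i\in q\textstyle\bigwedge^2W .
\end{equation}

The component in $\bigwedge^2W_0\otimes\bigwedge^2W_i$ is $\xi_i^{(0)}\omega_i^{(i)}+C_{ii}\,\sigma_i^2/2$. Its first term is integral by (\ref{column}), and $x_1x_2\,y_{i,1}y_{i,2}$ occurs in $\sigma_i^2/2$ with coefficient $\pm1$. So $C_{ii}\in\Z_{(p)}$.

Thus $C$ has entries in $\Z_{(p)}$, and (\ref{column}) says that its columns lie in $R_{(p)}$.
\end{proof}

The same lattice describes the divisor classes.

\begin{lem}
\label{divisor}
For $r\in R$, the class $D(r)=q^{-1}\sum_ir_ih_i$ belongs to $\NS(X)$. If an integer $m$ divides $q$ and all the $r_i$, then
\[
D(r)\in f_1^*H^2(A_1,\Z)+mH^2(X,\Z).
\]
\end{lem}

\begin{proof}
The element $\eta=q^{-1}\sum_ir_i\omega_i$ lies in $\bigwedge^2W$, and (\ref{expand}) gives
\begin{equation}
\label{expandD}
\rho^*D(r)=\eta^{(0)}+\sum_ir_i\big(\sigma_i+q\,\omega_i^{(i)}\big).
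\end{equation}
So $D(r)$ is integral at $p$, and it is clearly integral at the other primes. It has type $(1,1)$, hence lies in $\NS(X)$. Under the second hypothesis, $\rho^*D(r)\equiv\eta^{(0)}\equiv\rho^*f_1^*\eta$ modulo $m$. It remains to replace $\eta$ by a class in $H^2(A_1,\Z)$ with the same reduction modulo $m$.
\end{proof}

\subsection{Proof of Theorem \ref{ihc}}
The assertions can be checked one prime at a time. By (\ref{away}), only the primes $p$ dividing $n$ need attention. Let $z\in P$, with matrix $C$ as in Lemma \ref{matrix}.

Suppose first that $p$ divides no $d_i$. Choose a basis $b_1,\dots,b_k$ of $\Z^k$ and divisors $m_1\leq\dots\leq m_k$ of $q$ such that the vectors $m_sb_s$ form a basis of $R$. Put $D_s=D(m_sb_s)$. By Lemma \ref{divisor}, this is a divisor class, congruent modulo $m_s$ to a pull-back from $A_1$.

Regarding the $b_s$ as column vectors, write $C=\sum_{s,t}C'_{st}\,b_sb_t^{\mathsf T}$, with $C'$ symmetric. Lemma \ref{matrix} says that $C$ maps $\Z_{(p)}^k$ into $R_{(p)}$, that is, $C'_{st}\in m_s\Z_{(p)}$ for all $s,t$. By symmetry we also have $C'_{st}\in m_t\Z_{(p)}$. Now
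\[
z=\sum_{s,t}\frac{C'_{st}}{2m_sm_t}\,D_sD_t
=\sum_s\frac{C'_{ss}}{m_s}\cdot\frac{D_s^2}{2m_s}
+\sum_{s<t}\frac{C'_{st}}{m_t}\cdot\frac{D_sD_t}{m_s},
\]
and the coefficients $C'_{ss}/m_s$ and $C'_{st}/m_t$ lie in $\Z_{(p)}$. For $s<t$, the integer $m_s$ divides $m_t$, so both $D_s$ and $D_t$ are congruent modulo $m_s$ to pull-backs from $A_1$. Corollary \ref{local}, for the morphism $f_1$, therefore applies to every term, except the terms $D_s^2/2$ with $p=2$ and $m_s=1$. We obtain
\[
z=z'+z''+cv_1,
\]
where $z'\in\Alg(X)_{(p)}$, the class $z''$ is a $\Z_{(p)}$-linear combination of the excepted terms, and $c\in\QQ$. The classes $z$, $z'$ and $z''$ are integral at $p$, and $v_1$ is primitive. Hence $c\in\Z_{(p)}$, and $z-z''\in\Alg(X)_{(p)}$.

If $p$ is odd, then $z''=0$. If $p=2$, the equality $m_s=1$ for some $s$ means that $R$ contains a vector with an odd entry. So $z''=0$ under condition (2) as well. This proves the theorem at $p$.

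It remains to treat the case where $k=2$ and $p$ divides exactly one of the $d_i$, say $d_2$. The proof of (\ref{column}) for $i=1$ uses only that $p\nmid d_1$. Thus $C_{11}\omega_1+C_{12}\omega_2\in q\bigwedge^2W$. Modulo $p$, the form $\omega_1$ has rank $4$ and $\omega_2$ has rank $2$, so they are linearly independent. Hence $C_{11}$ and $C_{12}$ lie in $q\Z_{(p)}$, and
\[
z\in\Z_{(p)}\frac{h_1^2}{2q}+\Z_{(p)}\frac{h_1h_2}{q}+\QQ v_2 .
\]
By Lemma \ref{cong}, both $h_1$ and $h_2$ are congruent modulo $q$ to pull-backs from $A_2$. Corollary \ref{local}, for $f_2$ and $m=q>1$, gives $z\in\Alg(X)_{(p)}+\QQ v_2$. As before, the coefficient of $v_2$ must lie in $\Z_{(p)}$. So $z\in\Alg(X)_{(p)}$. \qed

\subsection{The size of the Hodge lattice}
We now measure how many classes are not accounted for by divisors and abelian subvarieties.

\begin{prop}
\label{index}
Let the $A_i$ be independently very general, with every $d_i$ prime to $n$. Suppose that $e_1,\dots,e_k$ are linearly independent modulo each prime dividing $n$. Then $\NS(X)=\bigoplus\Z h_i$, the group $Z^4(X)$ is zero, and
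\[
\Hdg^4(X)/P_0\simeq(\Z/n)^{k(k+1)/2-1}.
\]
\end{prop}

\begin{proof}
The vanishing of $Z^4(X)$ is a case of Theorem \ref{ihc}. The other assertions hold at the primes not dividing $n$, by the K\"unneth formula and (\ref{away}). Let $p$ divide $n$. The hypothesis gives $R=q\Z^k$.

Formula (\ref{expandD}) is valid for all $r\in\QQ^k$. It shows that $D(r)$ is integral at $p$ only if $r\in R_{(p)}$. This proves the assertion on $\NS(X)$.

By Lemma \ref{matrix}, $P_{(p)}$ is contained in $q^{-1}(P_0)_{(p)}$. So multiplication by $q$ identifies $(P/P_0)_{(p)}$ with the kernel of
\[
P_0/qP_0\longrightarrow H^4(X,\Z/q).
\]
By Lemma \ref{cong}, the image of this map is generated by the primitive class $v_1$, and is thus free of rank one over $\Z/q$. The kernel is therefore free of rank $k(k+1)/2-1$.
\end{proof}

In this situation $P_0$ contains all products of two divisor classes and all classes $D^2/2$. It also contains the classes of the abelian subvarieties of codimension $2$, which are the kernels of the $f_i$.

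\subsection{An example}
Let $A_1$ and $A_2$ be independently very general principally polarized abelian surfaces. Choose symplectic bases $(a_1,b_1,a_2,b_2)$ of $A_1[5]$ and $(a_1',b_1',a_2',b_2')$ of $A_2[5]$, and glue by
\[
a_1\mapsto2a_1',\qquad b_1\mapsto b_1',\qquad a_2\mapsto3a_2',\qquad b_2\mapsto b_2'.
\]
In the coordinates dual to the first basis, we have
\[
e_1=x_1\wedge x_2+x_3\wedge x_4,\qquad e_2=2\,x_1\wedge x_2+3\,x_3\wedge x_4 .
\]
These forms are linearly independent and have the same Pfaffian modulo $5$. Thus $[A_1]\equiv[A_2]$ modulo $5$, and the class $([A_2]-[A_1])/5$ generates $\Hdg^4(X)/P_0\simeq\Z/5$. It is algebraic by Theorem \ref{main}.

\subsection{Application to the index of torsors}
For $k=2$, the generic fibre $T$ of $f_2:X\to A_2$ is a torsor under $A_1$ over the field $\C(A_2)$. It is induced from an $A_1[n]$-torsor, so its class is killed by $n$. Its index is the greatest common divisor of the degrees of its closed points.

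\begin{cor}
Under the hypotheses of Proposition \ref{index} with $k=2$, the index of $T$ is exactly $n^3$.
\end{cor}

\begin{proof}
The closed points of $T$ correspond to the surfaces in $X$ that dominate $A_2$. So the index is the positive generator of the group of intersection numbers $z\cdot v_2$, for $z\in\Alg(X)$.

By Lemma \ref{cong}, there is an integer $u$ for which $z_0=(v_1-uv_2)/n$ is integral. This class has order $n$ modulo $P_0$. Proposition \ref{index} then gives $\Alg(X)=P_0+\Z z_0$. We have $v_2^2=0$ and $h_1h_2v_2=0$, while $v_1v_2=\#(A_1\cap A_2)=n^4$. The group of intersection numbers is therefore generated by $z_0\cdot v_2=n^3$.
\end{proof}


\end{document}
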